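\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{infA}{Theorem \ref{thm:upper} (Filters, informal)}
\newtheorem*{infB}{Theorem \ref{thm:lower} (Filter lower bound, informal)}
\newtheorem*{infC}{Theorems \ref{thm:large0} and \ref{thm:large1} (Filters for large ranges, informal)}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\poly}{poly}

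\title{Local Lipschitz Filters with Blowup $1+\eps$:\\ Tight Bounds and a Threshold at Range $d^{1/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local Lipschitz filter gives query access to a Lipschitz function near its input $f:[n]^d\to[0,r]$. Its blowup is the distance it moves $f$, divided by the distance from $f$ to the nearest Lipschitz function. Lange, Linder, Raskhodnikova, and Vasilyan (SODA 2025) achieved blowup $2$ for the $\ell_1$-distance, with a $1.01$-Lipschitz output and $(d^r\log n)^{O(\log r)}$ lookups. We give filters for the $\ell_1$- and $\ell_0$-distances that always output a $1$-Lipschitz function, have expected blowup $1+\eps$, and make $d^{O(r/\eps)}$ lookups. For small $\eps$, we prove a matching lower bound of $d^{\Omega(r/\eps)}$ whenever $r/\eps\le d^{1/3-\Omega(1)}$.

The exponent $1/3$ is a real threshold. For fixed $\eps$ and $r\ge d^{1/3+\Omega(1)}$, we give an $\ell_1$-respecting filter on the hypercube whose complexity is polynomial in the size of a ball of radius $r$, with an exponent independent of $\eps$. This is also optimal. For the $\ell_0$-distance we obtain the same bound when $r\ge d^{1/2+\Omega(1)}$. As an application, we reduce the tolerance ratio of Lipschitz testing with $2^{\widetilde O(\sqrt d)}$ queries from $2.01$ to any constant above $1$.
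\end{abstract}

\section{Introduction}

We ask how many lookups a local Lipschitz filter needs if it must be almost as accurate as the best global correction. Such a filter receives a point $x$, looks up a few values of a function $f$, and returns $g(x)$. The function $g$ must be Lipschitz and close to $f$. It may depend on the random seed, but not on the order of the queries.

Local filters were defined by Saks and Seshadhri~\cite{SS10}. Jha and Raskhodnikova~\cite{JR13} studied them for the Lipschitz property, in order to release values of untrusted functions privately. For functions of unbounded range on $[n]^d$, the number of lookups must be exponential in $d$~\cite{AJMR14,LLRV25}. Lange, Linder, Raskhodnikova, and Vasilyan~\cite{LLRV25} showed that range $[0,r]$ allows much more. Their $\ell_1$-respecting filter makes $(d^r\log n)^{O(\log r)}$ lookups and outputs a $1.01$-Lipschitz function. Their $\ell_0$-respecting filter makes $d^{O(r)}\operatorname{polylog}n$ lookups. Both have blowup $2$. They also proved that every filter needs $(d/r)^{\Omega(r)}$ lookups.

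Linder, Raskhodnikova, Smith, and Steinke~\cite{LRSS25} later gave a deterministic filter for bounded ranges, aimed at privacy rather than at distance. Lange, Marcussen, and Vasilyan~\cite{LMV26} gave a corrector with additive error for Gaussian space. To our knowledge, the distance-respecting bounds of~\cite{LLRV25} have not been improved.

\subsection{Our Contributions}

\subsubsection{Local Lipschitz Filters}

Let $\Delta$ bound the number of points at distance less than $r$ from any point. On $[n]^d$ we have $\Delta=d^{O(r)}$, and on the hypercube $\Delta=\sum_{i<r}\binom di$.

\begin{infA}
On every graph, and for both the $\ell_1$- and the $\ell_0$-distance, there is a filter with the following properties.
\begin{itemize}
\item \textbf{Efficiency:} It uses $\Delta^{O(1/\eps)}$ lookups and time per query.
\item \textbf{Consistency:} For every seed, its output is $1$-Lipschitz, and equals $f$ if $f$ is Lipschitz.
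\item \textbf{Accuracy:} Its expected blowup is at most $1+\eps$.
\end{itemize}
\end{infA}

For constant $\eps$, this removes from the main theorem of~\cite{LLRV25} the factor $\log r$ in the exponent, the dependence on $n$, and the slack in the Lipschitz constant. It also lowers the blowup. For $\ell_1$, the bound on the blowup holds with high probability as well. For $\ell_0$, we prove it only in expectation, and hence with any constant probability.

\begin{infB}
For small $\eps$, all $r>1$, and $d\ge(r/\eps)^3$, every filter on $[n]^d$ with blowup $1+\eps$ in either distance makes $(2d\eps^3/r^3)^{\Omega(r/\eps)}$ lookups.
\end{infB}

These two theorems suggest that the complexity on the hypercube is always $\min(\Delta^{1/\eps},2^d)^{\Theta(1)}$. That is false.

\begin{infC}
On the hypercube, the consistency and accuracy above can be achieved with $\Delta^{O(1)}d^{O(\sqrt d/\eps^{3/2})}$ lookups for $\ell_0$, and with $\Delta^{O(1)}2^{\widetilde O(d^{1/3}/\eps^2)}$ lookups for $\ell_1$.
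\end{infC}

Let $Q_p$ be the least lookup complexity of a filter on $\zo^d$ that, with probability at least $3/4$, outputs a Lipschitz function with $\ell_p$-blowup at most $1+\eps$.

\begin{corollary}\label{cor:main}
Fix $\gamma>0$ and a sufficiently small $\eps>0$. For all large $d$,
\[
Q_1=\begin{cases}\Delta^{\Theta(1/\eps)}&\text{if }1<r\le d^{1/3-\gamma},\\ \Delta^{\Theta(1)}&\text{if }r\ge d^{1/3+\gamma}.\end{cases}
\]
The same holds for $Q_0$, with $r\ge d^{1/2+\gamma}$ in the second case. The implied constants depend only on $\gamma$.
\end{corollary}

The corollary follows from the four theorems and, in the second case, from the lower bound of~\cite{LLRV25}. That bound is $(d/r)^{\Omega(r)}$ for even $r$ with $4\le r\le2^{-16}d$, and it carries over to larger ranges. Two questions remain open: the dependence of $Q_0$ on $\eps$ for $r$ between $d^{1/3}$ and $d^{1/2}$, and tight bounds when $\eps$ is polynomially small in $d$ and $r/\eps>d^{1/3}$.

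\subsubsection{Application to Tolerant Testing}

The tolerant tester of~\cite{LLRV25} for functions $f:\zo^d\to\mathbb R$ has tolerance ratio $2.01$ and makes $2^{\widetilde O(\sqrt d)}$ queries. Theorem~\ref{thm:test} achieves every constant ratio above $1$ with $2^{\widetilde O(\sqrt d)}$ queries.

\subsection{Our Techniques}

\paragraph{Algorithms.}
We reduce both distances to bipartite vertex cover. For $\ell_1$ we use a continuous form of the graph unfolding of Kao, Lam, Sung, and Ting~\cite{KLST01}. A cover is turned into a function by McShane's formula~\cite{McS34}, whose output is Lipschitz even if the cover is computed incorrectly.

To compute the cover, we sample exactly from the state of a primal-dual method by a recursion with constant branching. Cohen and Roghani~\cite{CR26} used this principle to find $(1-\eps)$-approximate bipartite matchings locally with $\Delta^{O(1/\eps)}$ queries. Lemma~\ref{lem:cover} is a covering counterpart of their theorem. We prove it in continuous time, where the recursion is a branching representation in the style of McKean~\cite{McK75}.

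\paragraph{Lower bounds.}
Behnezhad, Roghani, and Rubinstein~\cite{BRR23} proved a $\Delta^{\Omega(1/\eps)}$ lower bound for matching, using levels joined by rare edges in a random graph. We borrow the idea of levels, but our instance must live in a fixed and known graph. We hide the levels inside the terms of a random monotone DNF, in the spirit of Talagrand~\cite{Tal96} and of the tolerant testing lower bounds in~\cite{PRW22,CDLNS24}. A filter must give a certain hidden point a high value. The only evidence for this lies $\Theta(r/\eps)$ secret coordinates away, and a search for it almost always leaves the term.

\paragraph{Large ranges.}
Optimal transport on the hypercube can be routed with small $\ell_2$-norm (Lemma~\ref{lem:route}). This is a Lipschitz analogue, in dual form, of the directed Poincar\'e inequality of Fei and Ferreira Pinto~\cite{FF25}. See~\cite{CS24} for related routing theorems. The lemma shows that violations at distance much more than $\sqrt d$ hardly matter.

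To reach $d^{1/3}$, we split the constraints into two classes. Few constraints of the first class are crossed by any monotone cut, and we treat them with a Laplacian preconditioner, applied by random walks. Few constraints of the second class lie on a typical flow path, and we treat them with entropy. Sherman's area convexity~\cite{She17} combines the two.

\subsection{Preliminaries on Lipschitz Functions}

Let $G=(V,E)$ be a finite connected graph with shortest-path distance $\dist$. A function $g$ is \emph{Lipschitz} if $|g(x)-g(y)|\le\dist(x,y)$ for all $x,y$. We assume $r>1$, since otherwise every $f:V\to[0,r]$ is Lipschitz. The bound $\Delta\ge2$ counts the center of the ball.

We write $|h|_0$ for the number of nonzero values of $h$, and $|h|_1=\sum_x|h(x)|$. Let $\opt_p(f)$ be the minimum of $|g-f|_p$ over Lipschitz $g$. Put
\[
w(x,y)=f(x)-f(y)-\dist(x,y).
\]
The ordered pair $(x,y)$ is \emph{violated} if $w(x,y)>0$. The minimum size of a vertex cover of a graph $H$ is $\vc(H)$.

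\subsection{Preliminaries on Local Computation Algorithms}

\begin{definition}
A \emph{filter} gets lookup access to $f$ and to the adjacency lists of $G$, a query $x$, and a random seed $\rho$. It returns a value $g_\rho(x)$. The filter is \emph{exact} if, for every $\rho$, the function $g_\rho$ is Lipschitz and equals $f$ whenever $f$ is Lipschitz. It has \emph{expected $\ell_p$-blowup} $\lambda$ if $\E|g_\rho-f|_p\le\lambda\opt_p(f)$ for all $f$.
\end{definition}

An exact filter always has $|g_\rho-f|_p\ge\opt_p(f)$. By Markov's inequality, expected blowup $1+\eps\delta$ therefore gives blowup $1+\eps$ with probability at least $1-\delta$. All our complexity bounds are worst case. For running times, real arithmetic, elementary functions, and reading a uniform real from the seed have unit cost. Throughout, $\eps\in(0,1]$ and $d\ge2$. We often prove a bound of $1+O(\eps)$ and leave the rescaling of $\eps$ implicit.

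\begin{theorem}[Ghaffari~\cite{Gha22}]\label{thm:gha}
In graphs with $N$ vertices and maximum degree $D$, a local computation algorithm gives query access to a maximal independent set, and hence also to a maximal matching. It uses $\poly(D\log(N/\delta))$ time per query and fails with probability at most $\delta$.
\end{theorem}

\section{Local Lipschitz Filters with Blowup $1+\eps$}

\begin{theorem}\label{thm:upper}
For every graph and each $p\in\zo$, there is an exact filter for functions $f:V\to[0,r]$ with expected $\ell_p$-blowup $1+\eps$ and lookup and time complexity $\Delta^{O(1/\eps)}$. For $p=1$, an extra factor $O(\log(2/\delta))$ in the complexity makes the blowup at most $1+\eps$ with probability $1-\delta$.
\end{theorem}

We first construct a local fractional vertex cover. We then describe a global filter and simulate it locally.

\subsection{A Local Fractional Vertex Cover}

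\begin{lemma}\label{lem:cover}
Let $H$ be a finite graph of maximum degree at most $\Delta\ge2$. There is a vector $z\in[0,1]^{V(H)}$, determined by $H,\Delta,\eps$, such that $z_u+z_v\ge1$ on every edge and $\sum_vz_v\le(1+\eps)\vc(H)$. Given $v$ and $\eta\in(0,1)$, one can compute $\hat z_v\in[0,1]$ with $\E|\hat z_v-z_v|\le\eta$ using $\Delta^{O(1/\eps)}\poly(1/\eta)$ time and adjacency lookups. On isolated vertices, $z_v=\hat z_v=0$.
\end{lemma}

\begin{proof}
\emph{The dynamics.} Add a loop at each vertex. Each edge or loop $e$ has a mass $\mu_e$, and each vertex has a number $\xi_v$. Let $m_v$ be the total mass at $v$, counting the loop once. Define
\[
h_v=\frac{m_v-1}{m_v+1},\qquad c_v=\tanh\xi_v+12h_v+10h_v^2\in[-4.6,\,23].
\]
Start from $\mu_{uv}=1/\Delta$, $\mu_{vv}=1$, $\xi_v=0$, and let
\[
\dot\mu_{uv}=\mu_{uv}(1-c_u-c_v),\qquad\dot\mu_{vv}=-\mu_{vv}c_v,\qquad\dot\xi_v=h_v.
\]
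If $m_v=3$, then $c_v\ge7.5$ and every mass at $v$ is decreasing. Since $m_v(0)\le2$, we have $m_v\le3$ at all times. Put
\[
T'=\frac{\ln(3\Delta)+5}{\eps},\quad T=T'+\ln(3\Delta)+2,\quad Z_v=\int_0^Tc_v\,dt,\quad z_v=\min\Big\{1,\frac{(Z_v-1)_+}{T'}\Big\}.
\]
At an isolated vertex, $c_v$ is identically zero.

\emph{Feasibility.} We have $\mu_{uv}(T)=e^{T-Z_u-Z_v}/\Delta\le3$. Thus $Z_u+Z_v\ge T'+2$, which gives $z_u+z_v\ge1$.

\emph{Cost.} Let $\chi$ be the indicator of a minimum vertex cover. From $m_v-1=2h_v+(m_v-1)h_v$ we get
\[
(\chi_v-c_v)(m_v-1)=2(\chi_v-\tanh\xi_v)h_v+(m_v-1)h_v\,[\chi_v-\tanh\xi_v-12-10h_v].
\]
The last term is nonpositive, because $(m_v-1)h_v\ge0$ and the bracket is at most $0$. The integral of the first term over $[0,T]$ is $2(\chi_v\xi_v(T)-\ln\cosh\xi_v(T))\le3\chi_v/2$. The total mass $\Sigma$ of edges and loops satisfies
\[
\dot\Sigma=\sum_{uv\in E(H)}\mu_{uv}-\sum_vc_vm_v\le\sum_v(\chi_v-c_v)m_v=\sum_v(\chi_v-c_v)(m_v-1)+\vc(H)-\sum_vc_v.
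\]
Integrate this, using $\mu_{vv}(T)=e^{-Z_v}$ and $|E(H)|/\Delta\le\vc(H)$. The result is
\[
\sum_v(Z_v+e^{-Z_v}-1)\le(T+3)\vc(H)=(1+\eps)T'\vc(H).
\]
Since $Z+e^{-Z}-1\ge(Z-1)_+$, the cost bound follows.

\emph{Sampling.} Associate two distributions with $v$ at each time. The first is on the edges and loop at $v$ and a symbol $\bot$, with weights $\mu_e$ and $1$. The second is on $\{\pm1\}$, with weights $e^{\pm\xi_v}$. One sample from the first gives a random sign with mean $h_v$, and one from the second has mean $\tanh\xi_v$. So three independent samples give an unbiased estimate of $c_v$ of magnitude at most $23$.

Each of these distributions $\pi$ obeys $\dot\pi(a)=\pi(a)(q(a)-\sum_b\pi(b)q(b))$, where $q(a)$ is the growth rate of the weight of $a$. Six samples at $v$ and at one neighbor give an unbiased estimate of $q(a)$ of magnitude at most $47$.

Consider the following \emph{update}. Draw $a,b\sim\pi$ independently and obtain estimates $\hat q(a),\hat q(b)$. Return $a$ with probability $\frac12+\frac{\hat q(a)-\hat q(b)}{188}$, and return $b$ otherwise. This uses at most $14$ samples, and its output has law $\pi+\dot\pi/94$. Writing $\Phi$ for the update as a map on the whole family of distributions, we obtain
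\[
\pi(t)=e^{-94t}\pi(0)+\int_0^t94e^{-94s}\,\Phi(\pi(t-s))\,ds.
\]
To sample at time $t$, draw an exponential variable $s$ of rate $94$. If $s>t$, sample from the initial distribution. Otherwise run the update, with independent recursive calls at time $t-s$. The calls form a branching process of bounded rate and arity, so their expected number is $e^{O(t)}$. The output laws satisfy the displayed equation. Its solution is unique by Gr\"onwall's inequality, because $\Phi$ is polynomial. Hence the sampler is exact.

Estimating $c_v$ at a uniform time in $[0,T]$ gives a bounded variable with mean $Z_v/T$. Since $T\le2T'$, an average of $O(\eta^{-2})$ copies determines $z_v$ with expected error $\eta/2$. Abort if the work exceeds $2/\eta$ times the bound on its expectation. As $e^{O(T)}=\Delta^{O(1/\eps)}$, the lemma follows.
\end{proof}

\subsection{Analysis of the Global Filter}

A \emph{budget} is a pair of nonnegative functions $(a,b)$ with $a(x)+b(y)\ge w(x,y)$ for all $x,y$. Define
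\[
g_b(x)=\min_y\big(f(y)+b(y)+\dist(x,y)\big),\qquad W(y)=\max_xw(x,y).
\]
Note that $0\le W\le r-f$.

\begin{claim}\label{cl:env}
\begin{enumerate}
\item The function $g_b$ is Lipschitz for every $b$. If $(a,b)$ is a budget, then $f-a\le g_b\le f+b$.
\item The minimum of $|a|_1+|b|_1$ over budgets is $\opt_1(f)$. Also, $|W|_1\le\Delta\opt_1(f)$.
\item If $0\le b\le r-f$, then $g_b(x)$ depends only on points at distance less than $r$ from $x$. For two such functions, $|g_b-g_{b'}|_p\le\Delta|b-b'|_p$.
\end{enumerate}
\end{claim}

\begin{proof}
A minimum of Lipschitz functions is Lipschitz. Taking $y=x$ gives $g_b\le f+b$, and the budget inequalities give $g_b\ge f-a$.

Conversely, a Lipschitz $g$ gives the budget $((f-g)_+,(g-f)_+)$, so the minimum is $\opt_1(f)$. For an optimal budget, $W(y)$ is at most $b(y)$ plus the sum of $a$ over the ball around $y$. Summing over $y$ bounds $|W|_1$.

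In Item 3, a point $y$ at distance at least $r$ contributes a term that is at least $r\ge f(x)+b(x)$, so it can be ignored. Thus $|g_b(x)-g_{b'}(x)|$ is at most the maximum of $|b-b'|$ on the ball around $x$.
\end{proof}

\paragraph{The $\ell_1$-distance.}
Form nodes $(x^-,\alpha)$ and $(y^+,\beta)$ for real $\alpha,\beta>0$. Join two such nodes if $\alpha+\beta=w(x,y)$, and discard isolated nodes. All degrees are less than $\Delta$. Adjacent nodes satisfy $f(x)-\alpha\equiv f(y)+\beta\pmod1$. So the graph is a disjoint union of finite graphs $H_\theta$, indexed by this residue $\theta\in[0,1)$, and their structure is piecewise constant in $\theta$.

For an optimal budget, the nodes with $\alpha\le a(x)$ or $\beta\le b(y)$ cover all edges. Hence
\begin{equation}\label{eq:unfold}
\int_0^1\vc(H_\theta)\,d\theta\le\opt_1(f).
\end{equation}
Apply Lemma~\ref{lem:cover} to each $H_\theta$, and set $a(x)=\int z(x^-,\alpha)\,d\alpha$ and $b(y)=\int z(y^+,\beta)\,d\beta\le W(y)$. For a violated pair with $w=w(x,y)$,
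\[
a(x)+b(y)\ge\int_0^w\big(z(x^-,\alpha)+z(y^+,w-\alpha)\big)\,d\alpha\ge w.
\]
So $(a,b)$ is a budget, and $|g_b-f|_1\le(1+\eps)\opt_1(f)$ by~\eqref{eq:unfold}.

\paragraph{The $\ell_0$-distance.}
For a set $\cP$ of violated pairs, let $H(\cP)$ have an edge $x^-y^+$ for each $(x,y)\in\cP$. If $g$ is Lipschitz, then $\{x^-:f(x)>g(x)\}\cup\{y^+:f(y)<g(y)\}$ covers it. Thus $\vc(H(\cP))\le\opt_0(f)$.

Apply Lemma~\ref{lem:cover} to $H(\cP)$, draw a uniform $\tau\in(0,1)$ from the seed, and let
\[
C=\{x:z(x^-)\ge\tau\text{ or }z(x^+)\ge1-\tau\}.
\]
Define $\hat C$ in the same way from $\hat z$. The set $C$ meets every pair in $\cP$. At most $\Delta\vc(H(\cP))$ nodes are not isolated, so
\begin{equation}\label{eq:round}
\E|C|\le\sum_vz_v\le(1+\eps)\vc(H(\cP)),\qquad\E|C\triangle\hat C|\le\eta\Delta\vc(H(\cP)).
\end{equation}
Write $g^C$ for $g_b$ with $b=(r-f)\one_C$. If $C$ meets every violated pair, then $g^C=f$ outside $C$.

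\subsection{Analysis of the Local Filter}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\eta=\eps/\Delta^2$. An adjacency list in $H_\theta$ or $H(\cP)$ can be computed in time $\poly(\Delta)$. Each estimate reads a fixed part of the seed, so the answers to different queries are consistent.

For $p=0$, let $\cP$ consist of all violated pairs and output $g^{\hat C}$. By Claim~\ref{cl:env} and~\eqref{eq:round},
\[
\E|g^{\hat C}-f|_0\le\E|C|+\Delta\,\E|C\triangle\hat C|\le(1+2\eps)\opt_0(f).
\]

For $p=1$, estimate $b(y)$ by $W(y)$ times the average of $\lceil\eta^{-2}\rceil$ independent values $\hat z(y^+,\beta)$, with $\beta$ uniform in $(0,W(y))$. The expected error is at most $2\eta W(y)$. Let $\hat b(y)$ be the median of $O(\log(2/(\eta\delta)))$ such estimates, and output $g_{\hat b}$. Always $0\le\hat b\le W$, and $|\hat b(y)-b(y)|\le8\eta W(y)$ except with probability $\eta\delta$. Therefore $|\hat b-b|_1\le9\eta|W|_1$ in expectation. By Markov's inequality, the same bound holds with probability $1-\delta$. Claim~\ref{cl:env} then gives $|g_{\hat b}-g_b|_1\le9\eps\opt_1(f)$.

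Both outputs are Lipschitz for every seed. If $f$ is Lipschitz, then $\hat C=\emptyset$ and $\hat b=0$, so both equal $f$.
\end{proof}

\section{Lower Bound}

\begin{theorem}\label{thm:lower}
There is a constant $\eps_0>0$ such that the following holds for all $p\in\zo$, $n\ge2$, $r>1$, $\eps\le\eps_0$, and $d\ge(r/\eps)^3$. Suppose that for every $f:[n]^d\to[0,r]$, with probability at least $3/4$, a filter outputs a Lipschitz $g$ with $|g-f|_p\le(1+\eps)\opt_p(f)$. Then its lookup complexity is $(2d\eps^3/r^3)^{\Omega(r/\eps)}$.
\end{theorem}

We define a distribution on inputs and show that the filter must answer differently on two kinds of query points. We then show that few lookups cannot tell the two kinds apart.

\subsection{The Hard Distribution}

We work on $\zo^d$, whose points we view as sets, and extend to $[n]^d$ at the end. Let $\eta=10^{-6}$, let $c\le\eta/2$ be a sufficiently small constant, and let $\eps_0=c^2/4$. Set
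\[
K=\lfloor c^2/\eps\rfloor,\quad m=\lfloor\lceil r\rceil/2\rfloor,\quad\Lambda=Km,\quad j=\Lambda^2,\quad s=\lfloor cd/\Lambda\rfloor,\quad\beta=sm/d.
\]
Then $\Lambda=\Theta(r/\eps)$, $K\ge4$, and
\begin{equation}\label{eq:par}
\Lambda^3\le c^6d,\qquad K\beta\le c,\qquad\eps\le\eta\beta,\qquad s/(4j)\ge16d\eps^3/r^3\ge16.
\end{equation}
Let $L=\lceil d/2\rceil-2s$. The interval $[L,L+3\Lambda]$ lies in $[d/2-2s,\,d/2-s]$.

A \emph{cell} is a pair $(S,J)$ of disjoint subsets of $[d]$ with $|S|=s$ and $|J|=2j$. For a uniform cell and a set $x$ of size $t$, let $\pi(t)=\Pr[S\subseteq x]$. On $[L,L+3\Lambda]$ we have $\pi(t)\le2^{-s}\le\eta$ and $1\le\pi(t+1)/\pi(t)\le1+4s/d$. Thus $M=\lceil\eta/\pi(L)\rceil$ satisfies
\begin{equation}\label{eq:density}
\eta\le M\pi(t)\le4\eta\qquad(L\le t\le L+3\Lambda).
\end{equation}

\begin{definition}[Hard distribution]
Let $\cL$ consist of the layers $L,\dots,L+m-1$ of the cube, and $\cU$ of the next $m$ layers. Draw $M$ independent uniform cells $(S_k,J_k)$. Put
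\[
Y_k=\{y\in\cU:S_k\subseteq y,\ |y\cap J_k|\le j\},\qquad Y=\bigcup_kY_k.
\]
Let $h(x)$ be $L+2m-1-|x|$ clipped to $[0,2m-1]$, and let $\gamma=\min(1,r-2m+1)>0$. The input is
\[
f=h+\gamma\one_{\cL\cup Y}.
\]
\end{definition}

Call $\cL\cup\cU$ the \emph{slab}. The function $h$ drops by $1$ along upward edges inside the slab and is constant along all other edges. Let $P$ be the set of points in the slab that contain some $S_k$. It is upward closed in the slab and contains $Y$. So $h+\gamma\one_P$ is Lipschitz.

Given the filter's output $g$, let $\psi$ be $(g-h)/\gamma$ clipped to $[0,1]$. If $g$ is Lipschitz, then $\psi$ is monotone on the slab. Let $\operatorname{cost}(\psi)$ be the sum of $|\psi-\one_{\cL\cup Y}|$ over the slab. It is at most both $|g-f|_0$ and $|g-f|_1/\gamma$. Hence, when the filter succeeds,
\begin{equation}\label{eq:compete}
\operatorname{cost}(\psi)\le(1+\eps)\operatorname{cost}(\one_P)\le\operatorname{cost}(\one_P)+2\eps|\cU|.
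\end{equation}

Define the \emph{reference pair} $(x,y)$, independent of the cells and the seed, by drawing $y$ uniformly from $\cU$ and deleting $m$ random elements to get $x$. Put
\[
D(x,y)=\psi(y)-\psi(x)+2(1-\psi(y))\one_Y(y),\qquad\kappa(x)=1-\binom d{|x|}\Big/\binom d{|x|+m}.
\]
The ratio of binomials is a product of $m$ factors in $[1-8s/d,\,1-2s/d]$, so $\beta\le\kappa\le8\beta$. Expanding the cost gives
\[
\operatorname{cost}(\psi)=|\cL|-|Y|+|\cU|\,X(\psi),\qquad X(\psi)=\E_{x,y}[D(x,y)+\kappa(x)\psi(x)].
\]

\begin{lemma}\label{lem:good}
There is an event $\mathcal G$ of probability at least $0.74$, determined by the seed and the unordered collection of cells, on which $\psi$ is monotone on the slab and $X(\psi)\le5000\eta\beta$. Consequently, $\Pr[\psi(x)\ge1/2]\le0.27$ for the reference point $x$.
\end{lemma}

\begin{proof}
For $\psi=\one_P$, the value $D(x,y)$ indicates that $y\in P$ and $x\notin P$. By~\eqref{eq:density}, this has probability at most $4\eta\cdot sm/|y|\le16\eta\beta$. Also $\E[\kappa(x)\one_P(x)]\le32\eta\beta$. By Markov's inequality, $X(\one_P)\le4800\eta\beta$ with probability at least $0.99$.

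Let $\mathcal G$ be the event that this holds and the filter succeeds. The bound on $X(\psi)$ follows from~\eqref{eq:compete} and~\eqref{eq:par}. On $\mathcal G$ we have $D\ge0$, so $\E_x\psi(x)\le5000\eta$. Markov's inequality gives the last assertion.
\end{proof}

\subsection{The Value at a Hidden Point}

\begin{definition}[Hidden point]
Draw $t$ with the law of $|x|$, and draw $a$ uniformly from $\{0,\dots,m-1\}$. Put $q_i=j-a+im$. Choose $y_0$ uniformly subject to $|y_0|=t+m$, $S_1\subseteq y_0$, and $|y_0\cap J_1|=q_0$. Obtain $x_i$ from $y_i$ by deleting $m$ random elements outside $S_1\cup J_1$. Obtain $y_{i+1}$ from $x_i$ by adding $m$ random new elements of $J_1$. The \emph{hidden point} is $x_K$.
\end{definition}

By symmetry, $x_K$ has the same law as $x$. It is independent of the seed and of cells $2,\dots,M$.

\begin{claim}\label{cl:hyper}
Let $A_q$ be the event that $S_1\subseteq x$ and $|x\cap J_1|=|y\cap J_1|=q$. There is a constant $c_0>0$, independent of $c$, such that $\Pr[A_q\mid |x|=t]\ge c_0\pi(t)/\Lambda$ whenever $|q-j|\le\Lambda$.
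\end{claim}

\begin{proof}
Given $S_1\subseteq x$, the variable $U=|x\cap J_1|$ is hypergeometric. Its mean is within $\Lambda$ of $j$, and its variance is at most $\Lambda^2/2$. By Chebyshev's inequality, $\Pr[|U-j|\le2\Lambda]\ge1/2$. For $|q-j|\le2\Lambda$,
\[
\frac{\Pr[U=q+1]}{\Pr[U=q]}=\frac{2j-q}{q+1}\cdot\frac{t-s-q}{d-t-2j+q+1}=e^{\pm O(1/\Lambda)}.
\]
So every value in this window has probability $\Omega(1/\Lambda)$. Finally, given $x$ and the cell, $y\setminus x$ meets $J_1$ with probability at most $4jm/d\le1/2$.
\end{proof}

\begin{lemma}\label{lem:hidden}
$\Pr[\psi(x_K)\ge1/2]\ge0.72$.
\end{lemma}

\begin{proof}
We have $y_0\in Y$. On $\mathcal G$ we also have $\psi(y_{i+1})\ge\psi(x_i)$. Telescoping gives
\[
1-\psi(x_K)\le\sum_{i=0}^KD(x_i,y_i).
\]
Let $\mathcal I$ be the event that no $S_k$ with $k\ge2$ lies in $y_0\cup\dots\cup y_K$. This union has size at most $L+3\Lambda$, so $\Pr[\mathcal I]\ge1-4\eta$.

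Fix $t$ and $a$. Jointly with the cells and the seed, $(x_i,y_i)$ is distributed as the reference pair conditioned on $|x|=t$ and $A_{q_i}$. Indeed, in both cases the first cell and the pair are uniform on the same orbit of the symmetric group, and the remaining data are independent of them.

As $a$ and $i$ vary, the numbers $q_i$ are distinct, so the events $A_{q_i}$ are disjoint. Let $\mathcal O_k$ be the event that $k$ is the only index with $S_k\subseteq x$. Claim~\ref{cl:hyper} and~\eqref{eq:density} give
\[
\E\Big[\one_{\mathcal G\cap\mathcal I}\sum_iD(x_i,y_i)\Big]\le\frac1m\cdot\frac{M\Lambda}{c_0\eta}\,\E[\one_{\mathcal G\cap\mathcal O_1}D(x,y)].
\]
The cells are exchangeable and the events $\mathcal O_k$ are disjoint. So the right side is at most
\[
\frac K{c_0\eta}\E[\one_{\mathcal G}D(x,y)]\le\frac{5000K\beta}{c_0}\le\frac{5000c}{c_0}.
\]
Thus $\Pr[\psi(x_K)<1/2]\le0.26+4\eta+10^4c/c_0$, which is at most $0.28$ for small $c$.
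\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Query the filter at $x_K$ on two inputs: the original one, and one in which cell $1$ is replaced by a fresh independent cell. In the second input, $x_K$ is a reference point. By Lemmas~\ref{lem:good} and~\ref{lem:hidden}, the two answers differ with probability at least $0.45$.

Now run the filter at $x_K$ on the input defined by cells $2,\dots,M$ alone, and suppose it makes at most $Q$ lookups. Each of the first two runs coincides with this one unless one of these lookups lies in $Y_1$, or in the corresponding set of the fresh cell. Given $x_K$ and $a$, these lookups are independent of both cells.

Fix a lookup $v$. Put $T=x_K\setminus v$ and $k=\lceil\Lambda/2\rceil$. If $v\in Y_1$, then $S_1\cap T=\emptyset$ and $|J_1\cap T|\ge q_K-j\ge k$. Here $S_1$ is a uniform $s$-subset of $x_K$, and $J_1\cap x_K$ is a uniform subset of $x_K\setminus S_1$ of size $q_K\le2j$. Using $e^{-\lambda}\lambda^k/k!\le1$ with $\lambda=s|T|/t$, we get
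\[
\Pr[v\in Y_1]\le e^{-s|T|/t}\,\frac{|T|^k}{k!}\Big(\frac{2j}{t-s}\Big)^k\le\Big(\frac{2jt}{s(t-s)}\Big)^k\le\Big(\frac{4j}s\Big)^k.
\]
For the fresh cell, the probability is at most $2^{-s}$. This is also at most $(4j/s)^k$, since $k\le4j$. Hence $2Q(4j/s)^k\ge0.45$, and~\eqref{eq:par} gives $Q\ge(2d\eps^3/r^3)^k$.

For $n>2$, identify $\zo^d$ with a corner of $[n]^d$. At each point outside the corner, let both $f$ and $h+\gamma\one_P$ equal the value of $h$ at the nearest point of the corner. The second function remains Lipschitz because $\gamma\le1$, so~\eqref{eq:compete} still holds. The new values do not depend on the cells, and the proof is unchanged.
\end{proof}

\section{$\ell_0$-respecting Filter for Large Ranges}

\begin{theorem}\label{thm:large0}
There is an exact filter for functions $f:\zo^d\to[0,r]$ with expected $\ell_0$-blowup $1+\eps$ and lookup and time complexity $\Delta^{O(1)}d^{O(\sqrt d/\eps^{3/2})}$.
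\end{theorem}

\subsection{Routing on the Hypercube}

Let $A,B\subseteq\zo^d$ be disjoint and of equal size. Consider flows $F$ on the edges of the cube with net outflow $\one_A-\one_B$ and cost $\sum_e|F_e|$. We use a standard consequence of path decomposition and Birkhoff's theorem. A minimum-cost flow is a convex combination of systems of shortest paths, each of which realizes a perfect matching between $A$ and $B$ of minimum total distance.

\begin{lemma}[Routing]\label{lem:route}
Some minimum-cost flow satisfies $\sum_eF_e^2\le|A|$ and $|F_e|\le1$ for all $e$.
\end{lemma}

\begin{proof}
For $\lambda>0$, minimize $\sum_e(|F_e|+\lambda F_e^2/2)$. Let $x^i$ be $x$ with coordinate $i$ flipped, and let $F_i(x)$ be the signed flow from $x$ to $x^i$. The optimality conditions give a potential $q$ with $F_i(x)=\phi(q(x)-q(x^i))$, where $\phi(t)=\operatorname{sign}(t)(|t|-1)_+/\lambda$ is odd and nondecreasing.

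For $i\ne j$, the sum of $F_iF_j$ over the square $x,x^i,x^j,x^{ij}$ equals
\[
\big(F_i(x)-F_i(x^j)\big)\big(F_j(x)-F_j(x^i)\big).
\]
In both factors, the arguments of $\phi$ differ by $q(x)-q(x^i)-q(x^j)+q(x^{ij})$. So the product is nonnegative. Therefore
\[
2|A|=\Big\|\sum_iF_i\Big\|_2^2\ge\sum_i\|F_i\|_2^2=2\sum_eF_e^2.
\]

Next choose $(x,i)$ to maximize $q(x)-q(x^i)$. Then $F_j(x)\ge F_j(x^i)$ for all $j\ne i$. The net outflows at $x$ and $x^i$ thus differ by at least $2F_i(x)$, so $F_i(x)\le1$. A limit point of these flows as $\lambda\to0$ has minimum cost and satisfies both bounds.
\end{proof}

\begin{lemma}[Short violations suffice]\label{lem:short}
Let $f:\zo^d\to\mathbb R$. Suppose $C$ meets every violated pair at distance at most $\ell$. Then there is a set $C'$ with $|C'|\le2d|C|/\ell^2$ such that $C\cup C'$ meets every violated pair.
\end{lemma}

\begin{proof}
Let $\cP$ be the set of violated pairs disjoint from $C$. Choose $t>0$ smaller than every positive value of $w$. Take a maximum-weight matching in $H(\cP)$ for the weights $w-t$, and let $A$ and $B$ be its sets of first and second endpoints.

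These sets are disjoint, since replacing $(x,z),(z,y)$ by $(x,y)$ would increase the weight. The matching is maximal, so $C'=A\cup B$ meets every pair in $\cP$. Any perfect matching between $A$ and $B$ of minimum distance has at least the same total weight. It therefore uses only violated pairs, as otherwise deleting the other pairs would give a heavier matching in $H(\cP)$.

So every path of the flow from Lemma~\ref{lem:route} is a shortest path joining a pair in $\cP$. Such a path has $\ell$ consecutive vertices in $C$. Otherwise its successive vertices outside $C$ would be at distance at most $\ell$, and summing their Lipschitz inequalities would show that the endpoints are not violated. The total flow leaving vertices of $C$ is thus at least $\ell|A|$. By Cauchy--Schwarz, it is at most $\sqrt{d|C||A|}$. Hence $|A|\le d|C|/\ell^2$.
\end{proof}

\subsection{Analysis of the Local Filter}

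\begin{proof}[Proof of Theorem~\ref{thm:large0}]
Let $\ell=\lceil\sqrt{d/\eps}\rceil$ and $\eta=\eps/\Delta^2$. Apply the rounding in~\eqref{eq:round} to the violated pairs at distance at most $\ell$, using the degree bound $(d+1)^\ell$ in Lemma~\ref{lem:cover}. This gives sets $C_1$ and $\hat C_1$. Apply it again, with accuracy $1$ in place of $\eps$ and fresh randomness, to the set $\cP_2$ of violated pairs disjoint from $\hat C_1$. This gives $C_2$ and $\hat C_2$. Output $g^{\hat C_1\cup\hat C_2}$.

By Lemma~\ref{lem:short}, $\vc(H(\cP_2))\le2(2\eps|C_1|+|C_1\setminus\hat C_1|)$. So $\E|C_2|=O(\eps)\opt_0(f)$. The set $\hat C_1\cup C_2$ meets every violated pair and has expected size $(1+O(\eps))\opt_0(f)$. Replacing $C_2$ by $\hat C_2$ changes at most $\eps\opt_0(f)$ values in expectation, by Claim~\ref{cl:env} and~\eqref{eq:round}.

A query needs $\poly(\Delta/\eps)$ membership queries to $\hat C_1$, each of cost $\Delta^{O(1)}d^{O(\ell/\eps)}$. Exactness holds as in Theorem~\ref{thm:upper}.
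\end{proof}

\section{$\ell_1$-respecting Filter for Large Ranges}

\begin{theorem}\label{thm:large1}
There is an exact filter for functions $f:\zo^d\to[0,r]$ with expected $\ell_1$-blowup $1+\eps$ and lookup and time complexity
\[
\Delta^{O(1)}\exp\big(O(d^{1/3}\eps^{-2}\log^5(d/\eps))\big).
\]
\end{theorem}

We may assume $r\le d$, since otherwise $\Delta=2^d$ and the filter can solve the problem globally. It will suffice to find a function $g$, not necessarily Lipschitz, for which
\[
\Gamma_f(g)=|g-f|_1+2\opt_1(g)
\]
is small. Until the final proof, $f$ takes values in $\{0,1,\dots,\lceil r\rceil\}$. Its violated pairs are then still at distance less than $r$.

\subsection{Analysis of the Global Filter}

We first confine the solution to a region of volume $O(\opt_1(f)/\eps)$. The argument is a vertex reduction of the kind used for dynamic matching~\cite{GP13}.

\begin{claim}\label{cl:window}
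There are Lipschitz functions $g^-\le g'\le g^+$ with values in $\{0,\dots,\lceil r\rceil\}$ such that
\[
|g'-f|_1\le(1+\eps)\opt_1(f),\qquad N:=|g^+-g^-|_1=O(\opt_1(f)/\eps).
\]
All three equal $f$ at points in no violated pair. A value of $g^\pm$ can be computed from $\poly(\Delta/\eps)$ queries to two maximal matchings in graphs of degree $O(\Delta/\eps)$.
\end{claim}

\begin{proof}
The graphs $H_\theta$ with $0<\theta<1$ are isomorphic. So $H=H_{1/2}$ satisfies $\vc(H)\le\opt_1(f)$ by~\eqref{eq:unfold}. A vertex cover $C$ of $H$ gives an integer budget $(a_C,b_C)$, which counts the nodes of $C$ belonging to $x^-$ and to $y^+$.

Let $C_0$ be the nodes of a maximal matching of $H$, and let $k=\lceil1/\eps\rceil$. Take a maximal matching between $k$ copies of each node of $C_0$ and its neighbors outside $C_0$. Let $R$ be $C_0$ together with the matched outside nodes. Then $|R|\le2(k+1)\vc(H)$.

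Let $C^*$ be a minimum cover, and let $X$ be the nodes of $C_0\setminus C^*$ with a neighbor outside $R$. All $k$ copies of each node of $X$ are matched to nodes of $C^*$, so $|X|\le|C^*|/k$. Thus $C'=(C^*\cap R)\cup X$ is a cover inside $R$ of size at most $(1+\eps)\vc(H)$. Set
\[
g'=g_{b_{C'}},\qquad g^+=g_{b_R},\qquad g^-(x)=\max_y\big(f(y)-a_R(y)-\dist(x,y)\big).
\]
Claim~\ref{cl:env} gives $f-a_R\le g^-\le g'\le g^+\le f+b_R$ and $|g'-f|_1\le|C'|$. Since $a_R\le f$ and $b_R\le\lceil r\rceil-f$, only points at distance less than $r$ matter in these formulas.
\end{proof}

Define a directed acyclic graph on the $N$ nodes
\[
\cR=\{(x,i):i\in\mathbb Z,\ g^-(x)<i\le g^+(x)\},
\]
with an arc $(x,i)\to(y,i-1)$ whenever $x,y$ are adjacent and both nodes are in $\cR$. There are at most $Nd$ arcs. For $u\in[0,1]^\cR$ and an arc $e=(a,b)$, put
\[
g_u(x)=g^-(x)+\sum_iu(x,i),\qquad(\nabla u)_e=u_a-u_b.
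\]
Let $\sigma(x,i)$ be $1$ if $i>f(x)$ and $-1$ otherwise. The triangle inequality gives
\begin{equation}\label{eq:lin}
|g_u-f|_1\le|g^--f|_1+\ip\sigma u.
\end{equation}
Let $u^*(x,i)=\one[i\le g'(x)]$. Then $g_{u^*}=g'$ and $\nabla u^*\le0$, and~\eqref{eq:lin} is an equality for $u^*$.

\begin{claim}\label{cl:flow}
For every $u\in[0,1]^\cR$ there is a nonnegative combination $F$ of directed paths, of total weight at most $N$, such that $F_e\le1$, $\|F\|_2^2\le N$, and $\opt_1(g_u)\le\ip F{\nabla u}$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:env} and linear programming duality, $\opt_1(g_u)$ is the maximum weight of a bipartite matching for the weights $g_u(x)-g_u(y)-\dist(x,y)$. Choose an optimal matching $\mathcal M$ with the fewest pairs. Its first and second endpoints then form disjoint sets.

Let $h$ be a Lipschitz function closest to $g_u$. By complementary slackness, $h(x)-h(y)=\dist(x,y)$ on $\mathcal M$. Replace $h$ by $\lfloor h\rfloor$, which is Lipschitz and has the same property.

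Extend $u(x,i)$ by $1$ for $i\le g^-(x)$ and by $0$ for $i>g^+(x)$. For $t\in\mathbb Z$, let $u_t(x)=u(x,h(x)+t)$. The weight of $(x,y)\in\mathcal M$ is $\sum_t(u_t(x)-u_t(y))$. Let $\mathcal M_t$ consist of the pairs with $u_t(x)>u_t(y)$, and route its first endpoints to its second endpoints by Lemma~\ref{lem:route}. The flow has minimum cost, so $h$ drops by $1$ along every edge that it uses.

Both $g^+-h$ and $g^--h$ are nondecreasing along such edges. At a first endpoint, $u_t>0$ gives $g^+-h\ge t$. At a second endpoint, $u_t<1$ gives $g^--h<t$. Hence $(z,h(z)+t)\in\cR$ for every vertex $z$ on a flow path, and the flow lifts to $\cR$.

The lifts for different $t$ use disjoint sets of nodes, so $\sum_t|\mathcal M_t|\le N$. Their sum $F$ has the stated bounds, and
\[
\ip F{\nabla u}=\sum_t\sum_{(x,y)\in\mathcal M_t}(u_t(x)-u_t(y))\ge\opt_1(g_u).\qedhere
\]
\end{proof}

Let $\ell=\lceil d^{1/3}\rceil$ and $\lambda=\lceil\sqrt d\rceil$. A \emph{chain} is a set of $\ell$ arcs lying on a directed path with at most $\lambda$ arcs. Let $E_1$ be the union of a maximal family of disjoint chains, and let $E_2$ be the remaining arcs.

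\begin{claim}\label{cl:split}
We have $\sum_{e\in E_1}(\nabla u^*)_e^2\le\ell^2N$. Every flow $F$ from Claim~\ref{cl:flow} satisfies $\sum_{e\in E_2}F_e\le2\ell N$.
\end{claim}

\begin{proof}
The family has at most $Nd/\ell\le\ell^2N$ chains. The Boolean vector $u^*$ changes at most once along a directed path, so each chain contributes at most $1$.

By maximality, a path with $k$ arcs has at most $\ell(1+k/\lambda)$ arcs in $E_2$. The paths of $F$ have total weight at most $N$, and $\|F\|_1\le\sqrt{Nd}\,\|F\|_2\le\lambda N$. Summing over the paths gives the second bound.
\end{proof}

We now solve a saddle-point problem. For $z=(u,F)$ with all coordinates in $[0,1]$, define
\begin{align*}
\mathsf G(z)&=\big(\tfrac12\sigma+\nabla^{\top}F,\ -\nabla u\big),\\
\Psi(z)&=\|u\|_2^2+\sum_{e\in E_1}\Big(\ell F_e^2+\frac{(\nabla u)_e^2}\ell\Big)+\sum_{e=(a,b)\in E_2}F_e\big(u_a^2+u_b^2+48\ln(dF_e)\big).
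\end{align*}
The terms for $E_2$ and the iteration below follow Sherman~\cite{She17}. We include proofs because our bound must depend on the comparison point.

\begin{claim}[Area convexity]\label{cl:area}
For any $z_1,z_2,z_3$ with mean $\bar z$,
\[
\ip{\mathsf G(z_2)-\mathsf G(z_1)}{z_2-z_3}\le\sum_i\Psi(z_i)-3\Psi(\bar z).
\]
\end{claim}

\begin{proof}
We compare the two sides arc by arc. Let $p\in\mathbb R^3$ be the three values of $F_e$ minus their mean $\bar F$. For $e\in E_1$, let $q$ be the three centered values of $(\nabla u)_e$. The arc contributes $\pm\det(\one,p,q)\le\sqrt3\|p\|\|q\|$ to the left side, and $\ell\|p\|^2+\|q\|^2/\ell\ge2\|p\|\|q\|$ to the right.

For $e\in E_2$, treat the two endpoints separately. Let $q$ be the centered values of $u$ at one endpoint. Its contribution to the left side is again at most $\sqrt3\|p\|\|q\|$. On the right side, $Fu^2$ contributes
\[
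\bar F\|q\|^2+\sum_ip_i(u_i^2-\bar u^2)\ge\bar F\|q\|^2-2\|p\|\|q\|.
\]
The term $24F\ln(dF)$ contributes at least $4\|p\|^2/\bar F$, because all three values of $F_e$ are at most $3\bar F$. The sum is at least $2\|p\|\|q\|$. (If $\bar F=0$, both sides vanish.)
\end{proof}

Let $\operatorname{Prox}(s)$ denote any point that minimizes $\Psi(z)-\ip sz$ up to an additive error $\zeta=\eps^2N$. Put $T=\lceil\ell\ln(3d)/\eps^2\rceil$ and $s_0=0$. For $0\le t<T$, compute
\begin{equation}\label{eq:iter}
z_t=\operatorname{Prox}(s_t),\qquad z_t'=\operatorname{Prox}(s_t-\mathsf G(z_t)),\qquad s_{t+1}=s_t-\tfrac12\mathsf G(z_t').
\end{equation}
Let $(\bar u,\bar F)$ be the average of the points $z_t'$.

\begin{lemma}\label{lem:global}
$\Gamma_f(g_{\bar u})\le(1+O(\eps))\opt_1(f)$.
\end{lemma}

\begin{proof}
Let $\Psi^*(s)=\max_z(\ip sz-\Psi(z))$ and $R(z)=\Psi(z)-\ip{s_t}z+\Psi^*(s_t)\ge0$. Then $R(z_t)\le\zeta$. For every $z$, the choice of $z_t'$ and Claim~\ref{cl:area} give
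\begin{align*}
\ip{\mathsf G(z_t)}{z_t'-z}&\le R(z)-R(z_t')+\zeta,\\
\ip{\mathsf G(z_t')-\mathsf G(z_t)}{z_t'-z}&\le R(z_t)+R(z_t')+R(z).
\end{align*}
Adding them gives $\frac12\ip{\mathsf G(z_t')}{z_t'-z}\le R(z)+\zeta$ for all $z$. Equivalently,
\[
\Psi^*(s_{t+1})\le\Psi^*(s_t)-\tfrac12\ip{\mathsf G(z_t')}{z_t'}+\zeta.
\]
Summing over $t$, we obtain for every $z$
\[
\frac1T\sum_t\ip{\mathsf G(z_t')}{z_t'-z}\le\frac2T(\Psi(z)-\min\Psi)+2\zeta.
\]

Take $z=(u^*,F)$, where $F$ is the flow that Claim~\ref{cl:flow} gives for $\bar u$. The left side equals
\[
\tfrac12\ip\sigma{\bar u-u^*}+\ip F{\nabla\bar u}-\ip{\bar F}{\nabla u^*}\ge\tfrac12\ip\sigma{\bar u-u^*}+\opt_1(g_{\bar u}).
\]
By Claims~\ref{cl:flow} and~\ref{cl:split}, $\Psi(z)=O(\ell N\ln(3d))$. Since $F_e\ln(dF_e)\ge-1/d$, we have $\min\Psi\ge-48N$. So the right side is $O(\eps^2N)$. Now~\eqref{eq:lin} gives $\Gamma_f(g_{\bar u})\le|g'-f|_1+O(\eps^2N)$, and Claim~\ref{cl:window} completes the proof.
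\end{proof}

\subsection{Analysis of the Local Filter}

Let $M$ be a sufficiently large polynomial in $d/\eps$. Every argument of $\operatorname{Prox}$ in~\eqref{eq:iter} has entries of magnitude at most $M$. A \emph{stage} defines a vector indexed by nodes or arcs. Each of its entries must be computable in time $\poly(M)$, given the seed and oracles for $\cR$, $E_1$, and the earlier stages.

\begin{lemma}\label{lem:prox}
If $\|s\|_\infty\le M$, then $\operatorname{Prox}(s)$ can be computed in $O(\log^3M)$ stages, with failure probability at most $2^{-M}$.
\end{lemma}

\begin{proof}
Let $L$ be $1/\ell$ times the Laplacian of the undirected graph formed by $E_1$. We proceed from the innermost subroutine outward.

\emph{Linear systems.} Let $D\ge I$ be diagonal. Consider a walk that stops at a node $v$ with probability $D_v/(D_v+L_{vv})$ and otherwise follows a random edge of $E_1$. If it starts at $v$ and stops at $X$, then
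\begin{equation}\label{eq:walk}
((D+L)^{-1}b)_v=\E[b_X/D_X],\qquad\text{so}\qquad\|(D+L)^{-1}b\|_\infty\le\max_v|b_v|/D_v.
\end{equation}
Each step stops with probability at least $1/(2d+1)$. Suppose $\|b\|_\infty\le\poly(M)$. Averaging $\poly(M)$ truncated walks gives any required accuracy $1/\poly(M)$, with failure probability $2^{-3M}$ per node. There are at most $d2^d$ nodes, so one stage solves the system at all of them, except with probability $2^{-2M}$.

\emph{Box-constrained systems.} Let $A=D+L$ with $I\le D\le(2d+1)I$, and let $\|b\|_\infty\le M$. We approximate the minimizer of $\frac12u^\top Au-\ip bu$ over $[0,1]^\cR$. For $\omega>0$, put
\[
\varphi_\omega(t)=e^{(t-1)/\omega}-e^{-t/\omega},
\]
and let $u_\omega$ be the unique solution of $Au+\varphi_\omega(u)=b$. At a largest and a smallest coordinate of $u_\omega$, this equation shows that $\|u_\omega\|_\infty\le M$ and that both exponentials are at most $M+1$. The vector $u_\omega$ minimizes the quadratic plus a positive penalty that is at most $2\omega$ per coordinate on the box. Hence it tends to the desired minimizer as $\omega\to0$.

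Let $\kappa=1+\ln(M+1+1/\omega)$. For each of the two exponents $\xi$ we have $\xi\le\kappa$, and therefore $|\xi|e^\xi/\omega\le\kappa(e^\xi/\omega+1)$. Thus $|\partial_\omega\varphi_\omega|\le\kappa(\varphi_\omega'+2)$ at $u_\omega$. Differentiating the equation and using~\eqref{eq:walk} gives $\|\partial_\omega u_\omega\|_\infty\le2\kappa$.

Suppose $\|u-u_\omega\|_\infty\le\omega/4$, and let $u^+$ be the result of a Newton step from $u$. Then
\[
u^+-u_\omega=(A+\operatorname{diag}\varphi_\omega'(u))^{-1}\operatorname{diag}(\varphi_\omega'(u)-\bar\varphi')\,(u-u_\omega),
\]
where $\bar\varphi'$ is the mean slope of $\varphi_\omega$ between $u$ and $u_\omega$ in each coordinate. This slope is within a factor $e^{1/4}$ of $\varphi_\omega'(u)$. By~\eqref{eq:walk}, the new error is at most $(e^{1/4}-1)\omega/4<\omega/12$. The residual at $u$ is at most $\poly(M)$, so one stage performs the step with total error at most $\omega/8$.

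We can then multiply $\omega$ by $1-\Omega(1/\log M)$ and keep the invariant $\|u-u_\omega\|_\infty\le\omega/4$. Start from $\omega=4M$ and $u=0$, stop at $\omega=1/\poly(M)$, and clip to the box. This gives accuracy $1/\poly(M)$ in $O(\log^2M)$ stages.

\emph{Alternation.} For fixed $u$, the optimal $F_e$ is explicit. On $E_1$ it is $s_e/(2\ell)$ clipped to $[0,1]$. On $E_2$ it is
\[
F_e=\min\Big\{1,\ \frac1d\exp\Big(\frac{s_e-u_a^2-u_b^2}{48}-1\Big)\Big\}.
\]
For fixed $F$, the optimal $u$ solves a box-constrained system with $D_v=1+\sum_{e\in E_2:\,v\in e}F_e$. The minimizer of $\Psi(z)-\ip sz$ is a fixed point of these two maps. We show that their composition contracts the $\ell_\infty$-norm by a factor of $12$.

A change of $\delta$ in $u$ changes $\ln F$, and hence $\ln D$, by at most $\delta/12$. Let $u,u'$ be the solutions for $D,D'$, and suppose $u'-u$ has a positive maximum at $v$. Then $u_v'>0$ and $u_v<1$, so the optimality conditions give $((D'+L)u')_v\le((D+L)u)_v$. Since $(L(u'-u))_v\ge0$, we get $D_v'u_v'\le D_vu_v$. Hence $u_v'-u_v\le|\ln D_v-\ln D_v'|$, as required.

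So $O(\log M)$ alternations find the optimal $u$ within any desired $1/\poly(M)$ in every coordinate. With $F$ chosen optimally, the objective is $\poly(M)$-Lipschitz in each coordinate of $u$. The error in the objective is therefore at most $\eps^2N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large1}]
\emph{Integer values.} Directed paths in $\cR$ have at most $\lceil r\rceil$ arcs. So each chain meets at most $d^{O(\min(r,\sqrt d))}\le\Delta^{O(1)}$ other chains. By Theorem~\ref{thm:gha} and Claim~\ref{cl:window}, membership in $\cR$ and in $E_1$ can be decided in time $\poly(\Delta M)$, with failure probability $2^{-M}$.

By Lemma~\ref{lem:prox}, iteration~\eqref{eq:iter} takes $O(T\log^3M)$ stages. Recursive evaluation of $\tilde g(x)=g_{\bar u}(x)$ thus costs $\Delta^{O(1)}\exp(O(T\log^4M))$, which is the claimed bound. Even if a subroutine fails, we enforce this time bound, keep $\tilde g$ in $[0,\lceil r\rceil]$, and set $\tilde g(x)=f(x)$ at points in no violated pair. A failure costs $O(d2^d)$, whereas $\opt_1(f)\ge1$ unless $f$ is Lipschitz. Hence Lemma~\ref{lem:global} gives
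\[
\E\,\Gamma_f(\tilde g)\le(1+O(\eps))\opt_1(f).
\]

\emph{Real values.} For $\theta\in[0,1)$, let $f_\theta=\lfloor f+\theta\rfloor$, so that $f=\int f_\theta\,d\theta$. Rounding a closest Lipschitz function in the same way shows that $\int\opt_1(f_\theta)\,d\theta\le\opt_1(f)$. Let $\tilde g_\theta$ be the function computed above for $f_\theta$, and put $\bar g=\int\E\tilde g_\theta\,d\theta$. Since $\Gamma$ is jointly convex in $f$ and $g$,
\[
\Gamma_f(\bar g)\le(1+O(\eps))\opt_1(f).
\]

Let $I(x)$ be the set of $\theta$ for which $x$ is in a violated pair of $f_\theta$. It can be computed from the ball around $x$, and $\tilde g_\theta(x)=f_\theta(x)$ for $\theta\notin I(x)$. For each $\theta$, at most $\Delta\opt_1(f_\theta)$ points are in violated pairs. So $\sum_x|I(x)|\le\Delta\opt_1(f)$.

Let $\hat g(x)$ be $f(x)$ plus $|I(x)|$ times the average of $\lceil(\Delta d/\eps)^2\rceil$ independent samples of $\tilde g_\theta(x)-f_\theta(x)$, with $\theta$ uniform in $I(x)$. Then $\E|\hat g-\bar g|_1\le\eps\opt_1(f)$. The functional $\Gamma_f$ is $3$-Lipschitz in $|\cdot|_1$ and does not increase under clipping to $[0,r]$. So the clipped function $\hat g$ satisfies $\E\,\Gamma_f(\hat g)\le(1+O(\eps))\opt_1(f)$.

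Finally, apply the $\ell_1$-filter of Theorem~\ref{thm:upper} to $\hat g$, with expected blowup $2$ and fresh randomness. Its output $g$ is always Lipschitz, and $\E|g-f|_1\le\E\,\Gamma_f(\hat g)$. If $f$ is Lipschitz, then every $I(x)$ is empty and $g=\hat g=f$.
\end{proof}

\section{Application to Tolerant Testing}

\begin{theorem}\label{thm:test}
For all $\alpha,\eps\in(0,1)$, there is an algorithm that, given query access to $f:\zo^d\to\mathbb R$, distinguishes $\opt_0(f)\le\alpha2^d$ from $\opt_0(f)\ge(1+\eps)\alpha2^d$ with probability at least $2/3$. Its query and time complexity is $\poly(1/\alpha)\,d^{O(\sqrt d/\eps^{3/2})}$.
\end{theorem}

\begin{proof}
Let $\eps'=\eps/10$, and let $\cP$ consist of the violated pairs at distance at most $\ell=\lceil\sqrt{d/\eps'}\rceil$. The graph $H(\cP)$ has degree at most $(d+1)^\ell$, whatever the range of $f$. Let $Z$ be the total value of the cover from Lemma~\ref{lem:cover} with accuracy $\eps'$. Then $Z\le(1+\eps')\opt_0(f)$.

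Rounding gives a set of size at most $Z$ that meets every pair in $\cP$. By Lemma~\ref{lem:short}, a set of size at most $(1+2\eps')Z$ meets every violated pair. The restriction of $f$ to its complement has a Lipschitz extension~\cite{McS34}, so $\opt_0(f)\le(1+2\eps')Z$.

Thus $Z/2^d$ is at most $(1+\eps')\alpha$ in the first case and at least $(1+6\eps')\alpha$ in the second. Averaging $\hat z(x^-)+\hat z(x^+)$ over $O((\eps\alpha)^{-2})$ independent uniform points $x$, with $\eta=\eps'\alpha/100$, separates the two cases.
\end{proof}

\end{document}
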